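\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}
\renewcommand{\u}{{\bf u}}
\renewcommand{\d}{{\bf d}}
\renewcommand{\v}{{\bf v}}
\renewcommand{\b}{{\bf b}}
\newcommand{\e}{{\bf e}}
\newcommand{\m}{{\bf m}}
\newcommand{\q}{{\bf q}}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}

\title[Non-isothermal flow beyond the hemisphere]
{Weak solutions of non-isothermal nematic liquid crystal flow beyond the hemisphere condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
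\keywords{Non-isothermal nematic liquid crystals, Ginzburg--Landau approximation, maximum principle}

\begin{document}

\begin{abstract}
Du, Li and Wang constructed global weak solutions of the simplified non-isothermal Ericksen--Leslie system in dimension three for initial directors in one fixed hemisphere. We let the hemisphere vary from place to place. For every velocity in $L^2$ and every continuous director in $H^1$, a weak solution exists for an explicit time. It is global if the director leaves the upper hemisphere only slightly in $L^1$. Global solutions also exist when the director is confined to spherical caps only on balls whose scaled energy is not small. For a fixed hemisphere we prove global existence in every dimension $n\ge3$. All these solutions conserve the total energy.
\end{abstract}

\maketitle

\section{Introduction}

A heat-conducting nematic liquid crystal is described by a velocity $\u$, a director $\d$ with values in $\Sp^2$, and a temperature $\theta\ge0$. We consider the non-isothermal version of Lin's simplification \cite{L} of the Ericksen--Leslie equations in a bounded smooth domain $\Omega\subset\R^n$:
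\begin{equation}\label{EL}
\left\{\begin{array}{l}
\partial_t\u+\u\cdot\nabla\u+\nabla P=\dv\big(\mu(\theta)\nabla\u-\nabla\d\odot\nabla\d\big),\qquad \dv\u=0,\\
\partial_t\d+\u\cdot\nabla\d=\Delta\d+|\nabla\d|^2\d,\\
\partial_t\theta+\u\cdot\nabla\theta+\dv\q=\mu(\theta)|\nabla\u|^2+\big|\Delta\d+|\nabla\d|^2\d\big|^2 .
\end{array}\right.
\end{equation}
Here $(\nabla\d\odot\nabla\d)_{ij}=\partial_i\d\cdot\partial_j\d$ is the Ericksen stress, and
\[
\q=-A(\theta,\d)\nabla\theta,\qquad A(\theta,\d)=k(\theta)I+h(\theta)\,\d\otimes\d .
\]
The physical dimension is $n=3$. For $n>3$ we regard $\R^3$ as a subspace of $\R^n$.

In dimension two, global weak solutions are due to Lin--Lin--Wang \cite{LLW} in the isothermal case and to Li--Xin \cite{LX} with temperature. In dimension three they were found for the Ginzburg--Landau relaxation of $|\d|=1$ by Lin--Liu \cite{LL} and by Feireisl--Fr\'emond--Rocca--Schimperna \cite{FFRS}. The obstacle to removing the relaxation is that the Ericksen stress may concentrate. Lin--Wang \cite{LW} excluded concentration in the isothermal case under the condition
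\begin{equation}\label{hemi}
\d_0^3\ge0\quad\text{a.e. in }\Omega,
\end{equation}
and Du--Li--Wang \cite{DLW} used their compactness theorem to solve \eqref{EL} under \eqref{hemi}. The same condition is assumed in the recent work of Brandt--Nguyen \cite{BN}. Without it, there are axisymmetric solutions (Kortum--Wang \cite{KW}) and measure-valued solutions (Lasarzik \cite{La}). There are also local or small solutions for data in scaling-critical or smoother spaces (Wang \cite{W}, Hineman--Wang \cite{HW}, Hieber--Pr\"uss \cite{HP}), but these theories do not admit a general velocity in $L^2$.

It is natural to ask how much of \eqref{hemi} is needed for finite-energy data without symmetry, if the momentum equation is to hold with the stress $\nabla\d\odot\nabla\d$ itself and the laws of thermodynamics are to be kept. We show that the hemisphere may depend on the position (Theorem \ref{T1}), and that away from the boundary it is needed only where the energy concentrates (Theorem \ref{T2}). We also remove the restriction $n=3$ from the theorem of \cite{DLW} (Theorem \ref{T3}). To our knowledge these results are new even for constant viscosity. We do not settle the case of an arbitrary $\d_0\in H^1(\Omega,\Sp^2)$.

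The starting point is that, for a smooth field $\e(x)$, the function $\e\cdot\d$ obeys the same equation as $\d^3$, up to a source in $L^\infty_tL^2_x$. By Nash's estimate \cite{N}, which is insensitive to a divergence-free drift, such a source has a uniformly small effect for a short time when $n=3$. A lower bound on $\e\cdot\d$ then gives an $H^2$ estimate, which replaces the blow-up analysis of \cite{LW}.

Section 2 contains the energy identities of an approximate system, and Section 3 the weak formulation and the theorems. Section 4 collects maximum principles and the $H^2$ estimate. Approximate solutions are constructed in Section 5, their directors are confined in Section 6, and we pass to the limit in Section 7.

\section{Energy balance for the Ginzburg--Landau approximation}

Throughout, $n\ge3$, $Q_T=\Omega\times(0,T)$ and $L=\operatorname{diam}\Omega$. Balls are centered in $\Omega$, and an integral over a ball is taken over its intersection with $\Omega$. The closures of the solenoidal test fields in $L^2$ and $H^1$ are $\mathbf H$ and $\mathbf J$. The functions $\mu,k,h$ are continuous on $[0,\infty)$, with
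\[
0<\underline\mu\le\mu\le\overline\mu,\qquad 0<\underline k\le k\le\overline k,\qquad 0\le h\le\overline k .
\]
For $0<\eps<\min\{1,L\}$ put
\[
W=\frac{1-|\d|^2}{\eps^2},\quad F=\frac{(1-|\d|^2)^2}{4\eps^2},\quad
e_\eps=\frac12|\nabla\d|^2+F,\quad \tau=\Delta\d+W\d .
\]
Given a measurable $\tilde\mu(x,t)\in[\underline\mu,\overline\mu]$, consider
\begin{equation}\label{GL}
\left\{\begin{array}{l}
\partial_t\u+\nabla P=\dv G,\qquad \dv\u=0,\qquad \partial_t\d+\u\cdot\nabla\d=\tau,\\
G=(\tilde\mu+\eps^2|\nabla\u|^{n-2})\nabla\u-\u\otimes\u-\nabla\d\odot\nabla\d,
\end{array}\right.
\end{equation}
with $\u=0$ and $\partial_\nu\d=0$ on $\partial\Omega$. The dissipation is
\[
D=\tilde\mu|\nabla\u|^2+\eps^2|\nabla\u|^n+|\tau|^2 .
\]
We call a solution \emph{regular} if $|\d|\le1$ and, on bounded time intervals,
\[
\u\in C_t\mathbf H\cap L^n_tW_0^{1,n},\qquad \d\in C_tH^1\cap L^2_tH^2,\qquad \partial_t\d\in L^2 .
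\]
In that case $\u\in L^{n+2}$, $\nabla\d\in L^{2(n+2)/n}$ and $G\in L^{n'}$, where $n'=n/(n-1)$.

For the local balance we use Wolf's local pressure \cite{Wo}. Let $n=3$ and $B_R\subset\Omega$. Denote by $\Pi f$ the pressure, with mean zero, of the stationary Stokes problem in $B_R$ with force $f$ and zero boundary values. For $1<q<\infty$ the map $\Pi:W^{-1,q}\to L^q$ is bounded, and $f=\nabla\Pi f$ if $f$ annihilates solenoidal test fields. Set
\[
\b=\nabla\Pi\u,\qquad \v=\u-\b,\qquad \pi=\Pi\dv G .
\]
The function $\Pi\u$ is harmonic. By scaling and interior estimates,
\begin{equation}\label{wolf}
\begin{gathered}
\|\Pi\dv G\|_{L^q(B_R)}\le C_q\|G\|_{L^q(B_R)},\\
\sup_{B_{R/2}}\big(|\b|+R|\nabla\b|\big)\le CR^{-3/2}\|\u\|_{L^2(B_R)} .
\end{gathered}
\end{equation}

\begin{Proposition}
A regular solution with initial value $(\u_0,\d_0)$, $|\d_0|=1$, satisfies
\begin{equation}\label{energy}
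\int_\Omega(|\u|^2+2e_\eps)(t)+2\int_{Q_t}D=E_0:=\int_\Omega\big(|\u_0|^2+|\nabla\d_0|^2\big).
\end{equation}
If $n=3$ and $\phi\in C_0^\infty(B_R)$, then
\begin{equation}\label{local}
\begin{split}
\frac d{dt}\int\phi\Big(\frac{|\v|^2}2&+e_\eps\Big)+\int\phi D=\int\phi\,G:\nabla\b\\
&+\int\Big(\pi\v-G^T\v-(\nabla\d)^T\tau+\Big(e_\eps-\frac{|\u|^2}2\Big)\u\Big)\cdot\nabla\phi .
\end{split}
\end{equation}
\end{Proposition}

\begin{proof}
We have $\partial_te_\eps=\dv((\nabla\d)^T\partial_t\d)-\tau\cdot\partial_t\d$ and $(\nabla\d)^T\tau=\dv(\nabla\d\odot\nabla\d)-\nabla e_\eps$. Inserting the director equation gives
\begin{equation}\label{ed}
\partial_te_\eps+\dv\big(e_\eps\u-(\nabla\d)^T\tau\big)+|\tau|^2+(\nabla\d\odot\nabla\d):\nabla\u=0,
\end{equation}
with no flux through $\partial\Omega$. Since $G\in L^{n'}$, we may test the momentum equation with $\u$. Adding \eqref{ed} yields \eqref{energy}.

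For $\chi\in C_0^\infty(0,\infty)$, the functional $\int(\chi'\u+\chi\dv G)\,dt$ annihilates solenoidal test fields. Applying $\nabla\Pi$ to it shows that $\partial_t\v+\nabla\pi=\dv G$ in $B_R$. Test this equation with $\phi\v\in L^3_tW^{1,3}_0$, write $\nabla\v=\nabla\u-\nabla\b$, and use $(\u\otimes\u):\nabla\u=\dv(\frac12|\u|^2\u)$. Adding \eqref{ed} gives \eqref{local}.
\end{proof}

\section{Weak formulation and main theorems}

We impose $\u=0$, $\partial_\nu\d=0$ and $\q\cdot\nu=0$ on $\partial\Omega$, and always assume
\[
\u_0\in\mathbf H,\qquad \d_0\in H^1(\Omega,\Sp^2),\qquad 0\le\theta_0\in L^1(\Omega).
\]

\begin{Definition}\label{weak}
Let $0<T\le\infty$. A triple $(\u,\d,\theta)$ is a \emph{weak solution} of \eqref{EL} on $(0,T)$, \emph{global} if $T=\infty$, when the following hold.
\begin{itemize}
\item[i)] On bounded time intervals, $\u\in L^\infty_t\mathbf H\cap L^2_t\mathbf J$, $\d\in L^\infty_tH^1(\Omega,\Sp^2)$, $\tau_0:=\Delta\d+|\nabla\d|^2\d\in L^2$, and $0\le\theta\in L^\infty_tL^1\cap L^p_tW^{1,p}$ for $1\le p<\frac{n+2}{n+1}$.
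\item[ii)] For solenoidal $\varphi\in C_0^\infty(\Omega\times[0,T),\R^n)$ and for $\psi_1\in C_0^\infty(\overline\Omega\times[0,T),\R^3)$,
\begin{gather*}
\int_{Q_T}\u\cdot\partial_t\varphi+\big(\u\otimes\u+\nabla\d\odot\nabla\d-\mu(\theta)\nabla\u\big):\nabla\varphi=-\int_\Omega\u_0\cdot\varphi(0),\\
\int_{Q_T}\d\cdot\partial_t\psi_1-\nabla\d:\nabla\psi_1+\big(|\nabla\d|^2\d-\u\cdot\nabla\d\big)\cdot\psi_1=-\int_\Omega\d_0\cdot\psi_1(0).
\end{gather*}
\item[iii)] For $0\le\psi_2\in C_0^\infty(\overline\Omega\times[0,T))$ and every nondecreasing concave $H\in C^2([0,\infty))$, assumed bounded if $n\ge4$,
\begin{multline*}
\int_{Q_T}H(\theta)(\partial_t\psi_2+\u\cdot\nabla\psi_2)+H'(\theta)\q\cdot\nabla\psi_2+\int_\Omega H(\theta_0)\psi_2(0)\\
\le-\int_{Q_T}\Big[H'(\theta)\big(\mu(\theta)|\nabla\u|^2+|\tau_0|^2\big)+H''(\theta)\q\cdot\nabla\theta\Big]\psi_2 .
\end{multline*}
\item[iv)] For a.e. $t\in(0,T)$,
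\[
\int_\Omega\Big(\frac{|\u|^2+|\nabla\d|^2}2+\theta\Big)(t)=\frac{E_0}2+\int_\Omega\theta_0 .
\]
\end{itemize}
\end{Definition}

For $n=3$ this follows \cite[Section 3]{DLW}. Item iii) is the distributional form of their entropy inequality, and $\varphi$ vanishes on $\partial\Omega$, as the no-slip condition requires. In iv) we ask for equality, where \cite{DLW} has an inequality.

\begin{Definition}
Let $0<a<1$. A map $\d$ is \emph{$a$-confined} on a set $V$ if $\e\cdot\d\ge a$ a.e. in $V\cap\Omega$ for some unit vector $\e$.

For $0<R\le L$, the map $\d_0$ is \emph{$(a,R)$-admissible} if there is an open set $U\subset\Omega$ such that
\begin{itemize}
\item[i)] $\d_0$ is $a$-confined on $B_R(x)$ for every $x\in\Omega\setminus U$;
\item[ii)] $\d_0^3\ge0$ a.e. in $U$, and $\d_0^3\ge a$ at a.e. point whose distances to $U$ and to $\Omega\setminus U$ are both less than $R$.
\end{itemize}
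\end{Definition}

The choice $U=\Omega$ is exactly \eqref{hemi}. The choice $U=\emptyset$ covers, for small $R$, every $\d_0\in C(\overline\Omega,\Sp^2)$, whatever its image or homotopy class.

\begin{Theorem}\label{T1}
Let $n=3$ and let $\d_0$ be $(a,R)$-admissible.
\begin{enumerate}
\item There is a weak solution on $(0,T_0)$, where
\[
T_0=c(\Omega)\min\big\{aR^2,\ a^4R^4E_0^{-2}\big\}.
\]
\item For all $E,M>0$ there is $\eta=\eta(\Omega,a,R,E,M)>0$ such that a global weak solution exists if
\[
E_0\le E,\qquad \int_\Omega(\d_0^3)_+\ge M,\qquad \int_\Omega(\d_0^3)_-\le\eta .
\]
A global weak solution also exists whenever $(\d_0^3)_-=0$.
\end{enumerate}
\end{Theorem}

In the second theorem the scale of confinement varies with the position, and it may be zero. Put
\[
E_0(x,r)=\begin{cases}\displaystyle\int_{B_r(x)}\big(|\u_0|^2+|\nabla\d_0|^2\big)&\text{if }B_r(x)\subset\Omega,\\ E_0&\text{otherwise.}\end{cases}
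\]

\begin{Theorem}\label{T2}
Let $n=3$ and $0<a<1$. There is $\delta=\delta(a,\Omega,\underline\mu,\overline\mu)>0$ with the following property. If $\d_0$ is $a$-confined on every ball $B_r(x)$ with $E_0(x,r)>\delta r$, then there is a global weak solution.
\end{Theorem}

\begin{Theorem}\label{T3}
For every $n\ge3$, condition \eqref{hemi} implies the existence of a global weak solution, with $\d^3\ge0$.
\end{Theorem}

In all three theorems the solution satisfies $\theta\ge\operatorname{ess\,inf}\theta_0$. If $\d_0^3\not\equiv0$, it also satisfies $\d\in L^2_{\rm loc}((0,T),H^2(\Omega))$.

\begin{Remark}
For each $\u_0\in\mathbf H$, Theorem \ref{T1}(2) covers directors that map $\Omega$ \emph{onto} $\Sp^2$. Indeed, cover $\Sp^2$ by finitely many caps $K_j=\{y\cdot\xi_j\ge\frac12\}$, $|\xi_j|=1$, each containing a point $y_j$ with $y_j^3>0$. Take a smooth map into the open upper hemisphere that equals $y_j$ near a point $x_j\in\Omega$. Replace it in $B_s(x_j)$ by $g_j((x-x_j)/s)$, where $g_j$ is smooth, has image $K_j$, and equals $y_j$ outside $B_1$. As $s\to0$ the parameters $a,R,E,M$ can be kept fixed, while $\int(\d_0^3)_-\to0$.
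\end{Remark}

\begin{Remark}
Theorem \ref{T2} joins the two known regimes of global existence. Its hypothesis holds, for data of any size, if $\d_0$ is $a$-confined on all balls of radius $E_0/\delta$. If instead $\u_0$ and $\nabla\d_0$ are small in $L^3$, it imposes nothing on balls contained in $\Omega$. The total energy appears for the other balls because \eqref{local} is an interior identity.
\end{Remark}

\begin{Remark}
Our estimates prevent defects from forming, and they do not continue a solution past one. Smooth solutions can blow up \cite{HLLW}. Moreover, stationary harmonic maps solve \eqref{EL} with $\u=0$ and constant $\theta$, while their weak limits need not be stationary \cite{DLL}. Compactness alone is therefore unlikely to reach arbitrary data.
\end{Remark}

\section{Maximum principles and a second derivative estimate}

Let $\u\in L^{n+2}(Q_T)$ with $\u(t)\in\mathbf H$, and set $\cL=\partial_t+\u\cdot\nabla-\Delta$. Equations and inequalities for $\cL$ are understood in $C_tL^2\cap L^2_tH^1$, with the homogeneous Neumann condition. For such drifts the usual existence, comparison and $W^{2,1}_2$ theory applies \cite{LSU}. The solution operator $S(t,s)$ is positive and preserves constants and integrals.

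The first lemma follows Nash \cite{N}. Its constants do not depend on $\u$.

\begin{Lemma}\label{nash}
For $q=1,2$,
\begin{equation}\label{smooth}
\|S(t,s)f\|_\infty\le C(\Omega)\big(1+(t-s)^{-n/(2q)}\big)\|f\|_q .
\end{equation}
If $0\le f\le1$, $\int_\Omega f\ge M>0$ and $t\ge t_0>0$, then
\begin{equation}\label{lower}
S(t,0)f\ge\gamma(\Omega,M,t_0)>0 .
\end{equation}
\end{Lemma}

\begin{proof}
For $g=S(t,s)f$ we have $\frac d{dt}\|g\|_2^2=-2\|\nabla g\|_2^2$ and $\|g\|_1\le\|f\|_1$. Nash's inequality $\|g\|_2^{2+4/n}\le C\|g\|_{H^1}^2\|g\|_1^{4/n}$ gives $\|g\|_2\le C(1+(t-s)^{-n/4})\|f\|_1$. The adjoint equation has the same form, so \eqref{smooth} follows by duality and composition.

For \eqref{lower} we may assume $\inf f>0$, by approximation. Let $g=S(t,0)f$ and $v=-\log g\ge0$, so that $\cL v=-|\nabla v|^2$. At each time $v\le K:=\log(2|\Omega|/M)$ on a set of measure at least $M/2$. By Poincar\'e's inequality, the mean $\bar v$ satisfies
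\[
\bar v'=-|\Omega|^{-1}\|\nabla v\|_2^2\le-c(\Omega,M)(\bar v-K)_+^2 .
\]
Hence $\bar v(t_0/2)\le K+2/(ct_0)$. Since $v(t)\le S(t,t_0/2)v(t_0/2)$, estimate \eqref{smooth} bounds $v(t)$ for $t\ge t_0$.
\end{proof}

The next lemma is a version of local boundedness with a supercritical drift; see \cite{NU,AD}. Write $P_r=(B_r(x)\cap\Omega)\times((t-r^2)_+,t)$.

\begin{Lemma}\label{moser}
Let $n=3$, $r\le L$ and $r^{-2}\int_{P_r}|\u|^3\le1$. If $\zeta\ge0$ is bounded, $\zeta(0)=0$ and $\cL\zeta\le f$, then
\[
\sup_{P_{r/2}}\zeta\le C(\Omega)\Big(r^{-5}\int_{P_r}\zeta^3+r\int_{P_r}|f|^3\Big)^{1/3}.
\]
\end{Lemma}

\begin{proof}
Extend $\zeta,\u,f$ by zero to negative times and rescale to $r=1$. The rescaled domains have uniform Sobolev constants. The function $y=\zeta+\|f\|_{L^3(P_1)}$ satisfies $\cL y\le gy$ with $\|g\|_{3}\le1$ on the unit cylinder. Test with $\phi^2y^{2q-1}$, where $q\ge1$ and $\phi$ is a cut-off function. After an integration by parts, the drift contributes at most $q^{-1}\int|\u||\nabla\phi|y^{2q}$. The inequalities of H\"older and Sobolev give
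\[
\|\phi y^q\|_{10/3}^2\le Cq\big(1+\|\nabla\phi\|_\infty^2+\|\partial_t\phi\|_\infty\big)\|y^q\|^2_{L^3(\operatorname{supp}\phi)} .
\]
Iterate with $q=(10/9)^j$ on cylinders of radii $\frac12+2^{-j-1}$.
\end{proof}

We now show that confinement controls second derivatives, uniformly in $\eps$ and in every dimension. The use of the height above the equator goes back to the theory of harmonic maps into regular balls \cite{HKW}. For sphere-valued maps of the plane, an inequality of this kind is due to Lei--Li--Zhang \cite{LLZ}.

\begin{Lemma}\label{H2}
Let $\d\in H^2(\Omega,\R^3)$, $|\d|\le1$, $\partial_\nu\d=0$, and $r\le L$. If $\d$ is $c$-confined on $B_{2r}$, then
\[
\int_{B_r}\big(|\nabla^2\d|^2+|\nabla\sqrt F|^2\big)\le C(c,\Omega)\int_{B_{2r}}\big(|\tau|^2+r^{-2}|\nabla\d|^2\big).
\]
\end{Lemma}

\begin{proof}
Let $\phi\in C_0^\infty(B_{2r})$ be a cut-off function for $B_r$. After applying the Neumann heat semigroup for a short time and halving $c$, we may assume that $\d$ is smooth and $w=\e\cdot\d\ge c$ on $\operatorname{supp}\phi$. Write $\|\cdot\|$ for the $L^2$ norm, $X=\|\phi\nabla^2\d\|$, and $Y^2$ for the integral on the right.

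If $\partial_\nu f=0$, an integration by parts in $\int\phi^2|\nabla f|^4$ gives
\begin{equation}\label{GN}
\big\|\phi|\nabla f|^2\big\|\le C\sup_{\operatorname{supp}\phi}|f|\,\Big(\|\phi\nabla^2f\|+\big\||\nabla\phi|\,|\nabla f|\big\|\Big).
\end{equation}
In particular $\|\phi|\nabla\d|^2\|\le C(X+Y)$. Next, $|\nabla^2\d|^2-|\Delta\d|^2$ is the divergence of $\frac12\nabla|\nabla\d|^2-(\nabla\d)^T\Delta\d$. By the Neumann condition, the normal component of this field on $\partial\Omega$ is at most $C|\nabla\d|^2$. The trace inequality in $W^{1,1}$ yields
\begin{equation}\label{hess}
X^2\le\|\phi\Delta\d\|^2+CY(X+Y).
\end{equation}
This step does not use confinement.

Put $g=\log w$ and $Z_{ij}=\partial_i\partial_j\d-\partial_ig\,\partial_j\d$. Since $\Delta g+|\nabla g|^2=\e\cdot\tau/w-W$, integration by parts gives
\[
\|\phi Z\|^2=X^2-\int\phi^2W|\nabla\d|^2+\int|\nabla\d|^2\Big(\phi^2\,\frac{\e\cdot\tau}w+\nabla g\cdot\nabla\phi^2\Big).
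\]
Multiplying $\tau=\Delta\d+W\d$ by $\phi^2\Delta\d$ gives
\begin{multline*}
\|\phi\Delta\d\|^2-\int\phi^2W|\nabla\d|^2+2\|\phi\nabla\sqrt F\|^2\\
=\int\phi^2\tau\cdot\Delta\d+\int(\tau-\Delta\d)\cdot(\nabla\phi^2\cdot\nabla)\d .
\end{multline*}
As $|\nabla g|\le|\nabla\d|/c$, these identities and \eqref{hess} imply
\begin{equation}\label{Z}
\|\phi Z\|^2+2\|\phi\nabla\sqrt F\|^2\le CY(X+Y).
\end{equation}
Now $\e\cdot Z=w\nabla^2g$, so \eqref{GN} gives $\|\phi|\nabla g|^2\|\le C(\|\phi Z\|+Y)$. Therefore
\[
X\le\|\phi Z\|+\big\|\phi|\nabla g||\nabla\d|\big\|\le\|\phi Z\|+C(\|\phi Z\|+Y)^{1/2}(X+Y)^{1/2}.
\]
Thus $X\le C(\|\phi Z\|+Y)$. With \eqref{Z} this gives $X\le CY$, and then $\|\phi\nabla\sqrt F\|\le CY$.
\end{proof}

\section{Existence of approximate solutions}

We decouple the temperature by a time delay. Set $\theta=\min\{\theta_0,1/\eps\}$ for $t\le0$, and $\vartheta(x,t)=\theta(x,t-\eps)$.

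\begin{Proposition}\label{approx}
There are a global regular solution of \eqref{GL} with $\tilde\mu=\mu(\vartheta)$ and initial value $(\u_0,\d_0)$, and a function $\theta$, locally in time in $C_tL^2\cap L^2_tH^1$, such that
\begin{equation}\label{heat}
\partial_t\theta+\u\cdot\nabla\theta-\dv\big(A(\vartheta,\d)\nabla\theta\big)=\tilde D
\end{equation}
with zero flux on $\partial\Omega$. Here $0\le\tilde D\le D$ and $\|D-\tilde D\|_{L^1(Q_\infty)}\le\eps$.
\end{Proposition}

\begin{proof}
We work successively on $I_j=(j\eps,(j+1)\eps)$, where $\vartheta$ is already known. Let $\u_m$ be the Galerkin approximation in the span of the first $m$ Stokes eigenfunctions, and let $\d_m$ solve the director equation with drift $\u_m$. They exist locally in time by the fixed point argument of \cite{LL} or \cite[Section 5]{DLW}. The maximum principle gives $|\d_m|\le1$, and the energy identity extends them to $I_j$.

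The same identity bounds $\u_m$ in $L^\infty_tL^2\cap L^n_tW^{1,n}\subset L^{n+2}$ and $\nabla\d_m$ in $L^\infty_tL^2\cap L^2_tH^1\subset L^{2(n+2)/n}$. Hence $\partial_t\d_m$ is bounded in $L^2$, and $\partial_t\u_m$ is bounded in $L^{n'}_t$ with values in the dual of the domain of a high power of the Stokes operator. Since $2n'<2(n+2)/n$, the Aubin--Lions lemma \cite{S} gives a subsequence along which $\u_m\otimes\u_m$ and $\nabla\d_m\odot\nabla\d_m$ converge strongly in $L^{n'}$. The viscous stress is monotone in $\nabla\u$, so Minty's argument \cite[Chapter 2]{Li} identifies its weak limit. The limit has $\u\in L^n_tW^{1,n}_0$ with time derivative in the dual space, and $\d\in L^2_tH^2\cap H^1_tL^2$. It is therefore regular.

Finally, take $\tilde D=\min\{D,M_j\}$ with $M_j$ so large that $\|D-\tilde D\|_{L^1(\Omega\times I_j)}\le2^{-j-1}\eps$, and solve the linear equation \eqref{heat} on $I_j$.
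\end{proof}

\section{Confinement of the director}

In this section $(\u,\d)$ is the solution of Proposition \ref{approx}, so that
\[
\cL\d=W\d,\qquad 0\le W\le\eps^{-2}.
\]
Our aim is the following property.
\begin{itemize}
\item[(C$_T$)] For each compact $I\subset(0,T)$ there are $c,r>0$ such that, for small $\eps$ and all $t\in I$, the map $\d(t)$ is $c$-confined on every ball of radius $r$.
\end{itemize}

\subsection{A fixed hemisphere}
Let $\e$ be constant, $w=\e\cdot\d$, and $w(s)\ge0$. Testing $\cL w=Ww$ with $w_-$ and using Gronwall's inequality shows that $w$ remains nonnegative. Then $\cL w\ge0$, and
\begin{equation}\label{fixed}
\e\cdot\d(t)\ge S(t,s)\big(\e\cdot\d(s)\big)\qquad(t\ge s).
\end{equation}
Together with \eqref{lower}, this proves the following.

\begin{Proposition}\label{P3}
If $n\ge3$, $\d_0^3\ge0$ and $\d_0^3\not\equiv0$, then {\rm(C$_\infty$)} holds.
\end{Proposition}

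\subsection{A hemisphere that varies on one scale}
From now until the end of this section, $n=3$. For $r\le r_\Omega$ there are cut-off functions that equal $1$ on $B_r(x)\cap\Omega$, are supported in $B_{3r}(x)$, and satisfy
\begin{equation}\label{cut}
\partial_\nu\phi=0\ \text{ on }\partial\Omega,\qquad r|\nabla\phi|+r^2|\nabla^2\phi|\le C .
\end{equation}
To obtain one, compose an ordinary cut-off function with the map that replaces the distance $s$ to $\partial\Omega$ by $s\,\omega(s/r)$ in normal coordinates. Here $\omega$ is smooth, $0\le\omega\le1$, $\omega=0$ near $0$, and $\omega=1$ on $[\frac12,\infty)$.

\begin{Proposition}\label{P1}
Let $\d_0$ be $(a,R)$-admissible and $\d_0^3\not\equiv0$. Then {\rm(C$_{T_0}$)} holds. Under the three inequalities of Theorem \ref{T1}(2), {\rm(C$_\infty$)} holds.
\end{Proposition}

\begin{proof}
\emph{Step 1: the field of poles.} Let $r=c(\Omega)R\le\min\{R/10,r_\Omega\}$, and let $\{x_i\}$ be a maximal $r$-separated subset of $\Omega$. From \eqref{cut} form a partition of unity $\chi_i$ supported in $B_{3r}(x_i)$. Let $\xi_i=(0,0,1)$ if $x_i\in U$. Otherwise let $\xi_i$ be a unit vector with $\xi_i\cdot\d_0\ge a$ on $B_R(x_i)$. Let $a_i=a$ if $\operatorname{dist}(x_i,\Omega\setminus U)\le6r$, and $a_i=0$ otherwise. Admissibility gives $\xi_i\cdot\d_0\ge a_i$ on $\operatorname{supp}\chi_i$. Set
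\[
\e=\sum_i\chi_i\xi_i,\qquad\psi=\sum_i\chi_ia_i,\qquad\Sigma=\bigcup_{x_i\notin U}\operatorname{supp}\chi_i .
\]
Then $|\e|\le1$ and $\e\cdot\d_0\ge\psi\ge0$. Moreover $\psi=a$ on $\Sigma$, and $\e=(0,0,1)$ outside $\Sigma$.

The function $w=\e\cdot\d$ satisfies the Neumann condition and
\[
\cL w=Ww+f,\qquad f=\d\cdot(\u\cdot\nabla\e-\Delta\e)-2\nabla\e:\nabla\d .
\]
The source $f$ vanishes outside $\Sigma$, and
\[
|f|+|\cL\psi|\le CR^{-1}(|\u|+|\nabla\d|)+CR^{-2}.
\]
Let $z(t)=\int_0^tS(t,s)f(s)\,ds$. By \eqref{energy} and \eqref{smooth} with $q=2$,
\begin{equation}\label{small}
|z|+|S(t,0)\psi-\psi|\le C\big(R^{-1}E_0^{1/2}t^{1/4}+R^{-2}t\big)\le\frac a8\qquad(t\le T_0),
\end{equation}
if the constant in $T_0$ is small.

\emph{Step 2: positivity.} The function $g=w-z$ satisfies $\cL g=Ww$ and $g(0)\ge\psi$. Suppose that $w\ge0$ up to time $t_1$, and let $t\le\min\{T_0,t_1+a\eps^2/4\}$. Since $Ww\ge-\eps^{-2}$, we have $g(t)\ge S(t,0)\psi-a/4$. By \eqref{small}, $w(t)>0$ on $\Sigma$. Thus $fw_-=0$, and testing with $w_-$ shows that $w\ge0$ on the longer interval. After finitely many such steps, $w\ge0$ on $[0,T_0]$. Then $\cL g\ge0$, and \eqref{small} gives
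\begin{equation}\label{gw}
g\ge\psi-\frac a8,\qquad w\ge\psi-\frac a8 .
\end{equation}
In particular $f=0$ where $w\le a/2$, so $\cL\min\{w,a/2\}\ge0$. Also $w(0)\not\equiv0$, because either $\Sigma\ne\emptyset$ or $w=\d^3$. By \eqref{lower}, $w$ has a positive lower bound on each $[t_0,T_0]$, independent of $\eps$. As $\e$ is Lipschitz, (C$_{T_0}$) follows.

\emph{Step 3: entering the upper hemisphere.} Define $T_0$ with $E$ in place of $E_0$. On $[0,T_0]$ the function $\zeta=(\d^3)_-$ vanishes outside $\Sigma$. On the neighborhood $\{\psi>7a/8\}$ of $\Sigma$, \eqref{small} and \eqref{gw} give
\[
\frac a2\le g-\frac a4\le w-\frac a8\le1 .
\]
Let $p=1+16/a$ and $\Psi=\zeta^p(g-a/4)^{1-p}$, extended by zero outside $\Sigma$. The function $(s,y)\mapsto s_+^py^{1-p}$ is convex and $C^2$ for $y>0$. Since $w/(g-a/4)\ge1+a/8$ on $\Sigma$,
\[
\cL\Psi\le W\Psi\Big(p-(p-1)\frac w{g-a/4}\Big)\le-W\Psi\le-W\zeta^p .
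\]
For $\lambda>0$ put $K=(\lambda a/2)^{1-p}$. Then
\[
\cL(\d^3+\lambda g-K\Psi)\ge W(-\zeta+\lambda w+K\zeta^p)\ge0 .
\]
Indeed, $\lambda w\ge\zeta$ where $\zeta\le\lambda a/2$, and $K\zeta^p\ge\zeta$ elsewhere. Comparison and $g\le2$ yield
\[
\d^3(T_0)\ge S(T_0,0)(\d_0^3)_+-\big(1+K(2/a)^{p-1}\big)S(T_0,0)(\d_0^3)_--2\lambda .
\]
By \eqref{lower} the first term is at least $\gamma=\gamma(\Omega,M,T_0)$. Take $\lambda=\gamma/8$. By \eqref{smooth} the second term is at least $-\gamma/4$ if $\eta$ is small. So $\d^3(T_0)\ge\gamma/2$, and by \eqref{fixed} this bound persists.
\end{proof}

\subsection{A hemisphere that varies on all scales}
Here confinement and smallness of the local energy have to be propagated together. For the energy we adapt the local estimates for Leray solutions of Lemari\'e-Rieusset \cite{LR} and Jia--\v Sver\'ak \cite{JS}.

\begin{Proposition}\label{P2}
Under the hypothesis of Theorem \ref{T2}, with $\delta$ small, {\rm(C$_\infty$)} holds.
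\end{Proposition}

\begin{proof}
Constants depend only on $a,\Omega,\underline\mu,\overline\mu$. Call $B_r(x)$ \emph{heavy} if $E_0(x,r)>\delta r$. If a heavy ball has $r\ge L$, it contains $\Omega$, and \eqref{fixed} applies. So we assume that all heavy balls have $r<L$. Put
\[
\rho(x)=\sup\big\{(r-|x-y|)_+:\ B_r(y)\text{ is heavy}\big\},
\]
with $\rho=0$ if there is none. Then $\rho\le L$ is $1$-Lipschitz. The map $\d_0$ is $a$-confined on $B_r(x)$ for $r<\rho(x)$, and $E_0(x,r)\le\delta r$ for $r>\rho(x)$. If $\m_{x,r}$ is the mean of $\d_0$ on $B_r(x)\cap\Omega$, then
\begin{equation}\label{osc}
\int_{B_r(x)}|\d_0-\m_{x,r}|^2\le C\delta r^3\qquad(\rho(x)<r\le10L).
\end{equation}
For $B_r(x)\subset\Omega$ this is Poincar\'e's inequality. Otherwise it follows from H\"older's inequality and the $L^6$ Sobolev--Poincar\'e inequality on $\Omega$.

\emph{Step 1: the comparison function.} For $0\le t\le T_1:=9L^2$ let
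\[
\ell(x,t)=\eps+\rho(x)+\sqrt t\le5L .
\]
This function is $1$-Lipschitz for the distance $|x-x'|+|t-t'|^{1/2}$. A Whitney covering and \eqref{cut} give points $(x_i,t_i)$ and a partition of unity $\chi_i$ on $\overline\Omega\times[0,T_1]$ with the following properties. Each $\chi_i$ is supported within distance $\ell_i/10$ of $(x_i,t_i)$, where $\ell_i=\ell(x_i,t_i)$, and
\[
\partial_\nu\chi_i=0,\qquad \sum_i\big(\ell|\nabla\chi_i|+\ell^2|\Delta\chi_i|+\ell^2|\partial_t\chi_i|\big)\le C .
\]
Define an affine function $l_i$ on $\R^3$ according to the largest of the three summands of $\ell_i$, breaking ties arbitrarily:
\begin{itemize}
\item if it is $\eps$, let $l_i=1$;
\item if it is $\rho(x_i)$, let $l_i(y)=\xi_i\cdot y$, with $|\xi_i|=1$ and $\xi_i\cdot\d_0\ge a$ on $B_{\ell_i/4}(x_i)$;
\item if it is $\sqrt{t_i}$, let $l_i(y)=\m_{x_i,\ell_i}\cdot y$.
\end{itemize}
Write
\[
w=\sum_i\chi_i\,l_i(\d)=\e\cdot\d+\beta ,
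\]
where $\beta$ is the sum of the $\chi_i$ of the first kind. Then $|\e|\le1$, $|\nabla\e|\le C/\ell$, and $\beta=0$ where $\ell>4\eps$. The $\chi_i$ of the third kind vanish at $t=0$, so $w(0)\ge a$. Since $W\beta\le C\ell^{-2}$,
\begin{equation}\label{Lw}
\cL w\ge Ww-f,\qquad f=C\ell^{-2}+C\ell^{-1}(|\u|+|\nabla\d|).
\end{equation}
We claim that, for $T\le T_1$,
\begin{equation}\label{claim}
w\ge a/4\ \text{ in }Q_T\quad\Longrightarrow\quad w\ge a/2\ \text{ in }Q_T .
\end{equation}
Steps 2--4 prove this, under the assumption on the left.

\emph{Step 2: the cubic terms.} Let $0<s\le T$. If $s>16\eps^2$, then $\beta=0$ and $\d(s)$ is $a/8$-confined on balls of radius $c\sqrt s$, so Lemma \ref{H2} applies. If $s\le16\eps^2$, we use instead \eqref{hess}, together with $|\Delta\d|\le|\tau|+2\sqrt F/\eps$ and $|\nabla\sqrt F|\le|\nabla\d|/\eps$. In both cases a covering argument gives, for a.e. $s$ and all $r\ge\sqrt s$,
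\[
\int_{B_r}|\nabla\sqrt{e_\eps}|^2(s)\le C\int_{B_{2r}}\Big(|\tau|^2+\frac{e_\eps}s\Big)(s).
\]
Define
\[
\cA(x,r,t)=\frac1r\Big(\sup_{s\le t}\int_{B_r(x)}(|\u|^2+e_\eps)(s)+\int_0^t\!\!\int_{B_r(x)}D\Big).
\]
Apply $\|g\|_3^3\le C\|g\|_2^{3/2}\|g\|_{H^1}^{3/2}$ to cut-offs of $\u$ and $\sqrt{e_\eps}$, and integrate in time. Since $s^{-3/4}$ is integrable, we obtain
\begin{equation}\label{cubic}
r^{-2}\int_0^t\!\!\int_{B_r(x)}\big(|\u|^3+e_\eps^{3/2}\big)\le C\cA(x,4r,t)^{3/2}\qquad(t\le\min\{T,r^2\}).
\end{equation}

\emph{Step 3: the local energy stays small.} Fix $t_1\le T$ and numbers $N,K\ge4$ to be chosen. For $t\le t_1$ let
\[
X(t)=\sup\big\{\cA(x,r,t):\ x\in\Omega,\ r\ge\eps+\rho(x)+K\sqrt{t_1}\big\}.
\]
Then $X(0)\le\delta$. Also $X$ is continuous, because $r\ge\eps$ and the solution is regular. Suppose $X=X(t)\le1$, and take $(x,r)$ as in the supremum.

If $B_{Nr}(x)\not\subset\Omega$, then $E_0\le\delta Nr$, and \eqref{energy} gives $\cA(x,r,t)\le2N\delta$.

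Otherwise we use \eqref{local} in $B_{Nr}(x)$. The parabolic scaling $\u\mapsto r\u(x+r\,\cdot\,,r^2\,\cdot\,)$, $\d\mapsto\d(x+r\,\cdot\,,r^2\,\cdot\,)$ preserves $\cA$ and \eqref{GL}, with $\eps$ replaced by $\eps/r\le1$. So we may take $r=1$ and $t\le K^{-2}$. Split $G=G_1+G_2$ with $G_1=\tilde\mu\nabla\u$, and $\pi=\pi_1+\pi_2$ accordingly. Note that $(\eps^2|\nabla\u|^2)^{3/2}\le D$. By \eqref{wolf} and \eqref{cubic}, on $B_N\times(0,t)$,
\[
\|G_1\|_2+\|\pi_1\|_2+\|\tau\|_2\le C_NX^{1/2},\qquad \|G_2\|_{3/2}+\|\pi_2\|_{3/2}\le C_NX^{2/3}.
\]
On $B_2\times(0,t)$ we have $|\b|+|\nabla\b|\le CN^{-1}X^{1/2}$, with $C$ independent of $N$, and
\[
\big\||\v|+|\nabla\b|+|\nabla\d|\big\|_2\le CK^{-1}X^{1/2},\qquad \big\||\v|+|\nabla\b|\big\|_3\le CX^{1/2}.
\]
At the initial time $|\b|\le C\delta^{1/2}$ on $B_2$. Integrate \eqref{local} with a cut-off function $\phi\in C_0^\infty(B_2)$ for $B_1$, and use $|\u|^2\le2|\v|^2+2|\b|^2$. This gives
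\[
\cA(x,r,t)\le C\delta+CN^{-2}X+C_N\big(K^{-1}X+X^{7/6}\big).
\]
Fix first $N$ and then $K$ so large that the linear terms can be absorbed. The two cases together give $X\le C_1(\delta+X^{7/6})$ as long as $X\le1$. For small $\delta$, continuity implies $X(t_1)\le2C_1\delta$. Since $t_1$ is arbitrary, we conclude that
\begin{equation}\label{light}
\cA(x,4\ell(x,t),t)\le\tfrac K4\,\cA(x,K\ell(x,t),t)\le C\delta\qquad(x\in\Omega,\ t\le T).
\end{equation}

\emph{Step 4: improving the lower bound.} Fix $(x,t)$ with $t\le T$, and put $\ell_0=\ell(x,t)$, $r=\ell_0/10$ and $\m=\m_{x,2\ell_0}$. If $\operatorname{supp}\chi_i$ meets $P_r$, then $\ell_i$ is comparable to $\ell_0$ and $B_{\ell_i}(x_i)\subset B_{2\ell_0}(x)$. By \eqref{osc} and $|\d_0|=1$, each of the three kinds of $l_i$ then satisfies $l_i(\m)\ge a-C\sqrt\delta$. Hence
\[
w\ge a-C\sqrt\delta-|\d-\m|\qquad\text{in }P_r .
\]
From $|\partial_t\d|\le|\tau|+|\u||\nabla\d|$, $t\le\ell_0^2$ and \eqref{light} we get $\int_0^t\int_{B_r(x)}|\partial_t\d|\le C\sqrt\delta\,r^3$. With \eqref{osc}, this gives $\int_{P_r}|\d-\m|\le C\sqrt\delta\,r^5$. For small $\delta$, the function $\zeta=(3a/4-w)_+$ therefore satisfies
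\[
\big|P_r\cap\{\zeta>0\}\big|\le C\sqrt\delta\,r^5 .
\]
Moreover $\zeta(0)=0$ and, by \eqref{Lw}, $\cL\zeta\le f\,1_{\{\zeta>0\}}$. Lemma \ref{moser}, together with \eqref{cubic} and \eqref{light}, yields $\zeta\le C\delta^{1/6}\le a/4$ in $P_{r/2}$. This proves \eqref{claim}.

\emph{Step 5: conclusion.} By \eqref{Lw}, \eqref{energy} and \eqref{smooth}, we have $w(t)\ge\inf w(s)-C_\eps(t-s)^{1/4}$ for $s\le t\le T_1$. Finitely many applications of \eqref{claim} thus give $w\ge a/2$ on $[0,T_1]$. For $t\ge t_0>16\eps^2$ this says $\e\cdot\d\ge a/2$, with $|\nabla\e|\le Ct_0^{-1/2}$. At $t=T_1$ only indices of the third kind with $\ell_i>L$ occur, so $\e(\cdot,T_1)$ is constant. For $t\ge T_1$ we use \eqref{fixed}.
\end{proof}

\section{Convergence and existence of weak solutions}

\begin{proof}[Proof of Theorems \ref{T1}, \ref{T2} and \ref{T3}]
Assume first that $\d_0^3\not\equiv0$. Let $(\u_\eps,\d_\eps,\theta_\eps)$ be given by Proposition \ref{approx}. By Propositions \ref{P3}--\ref{P2}, property (C$_T$) holds on the asserted interval. A diagonal argument allows us to take $T$ finite, and we pass to subsequences without comment.

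\emph{The velocity and the director.} By \eqref{energy}, $G_\eps$ is bounded in $L^{n'}_tL^1$, $\partial_t\d_\eps$ is bounded in $L^2_tL^1$, and $\eps^2|\nabla\u_\eps|^{n-1}\to0$ in $L^{n'}$. For compact $I\subset(0,T)$, (C$_T$) and Lemma \ref{H2} bound $\d_\eps$ in $L^2(I,H^2(\Omega))$. Since $cW_\eps\le|\tau_\eps|+|\Delta\d_\eps|$, the function $W_\eps$ is bounded in $L^2(\Omega\times I)$. Recall that $F_\eps=\eps^2W_\eps^2/4$. We apply the Aubin--Lions lemma on $I$, and use \eqref{energy} near the ends of $(0,T)$. The result is
\begin{gather*}
(\u_\eps,\d_\eps,\nabla\d_\eps)\to(\u,\d,\nabla\d)\ \text{ in }L^2(Q_T),\qquad F_\eps\to0\ \text{ in }L^1(Q_T),\\
(\nabla\u_\eps,\tau_\eps)\rightharpoonup(\nabla\u,\tau_*)\ \text{ in }L^2(Q_T).
\end{gather*}
Thus $|\d|=1$ and $\partial_t\d+\u\cdot\nabla\d=\tau_*$, so $\tau_*\cdot\d=0$. Also $\partial_\nu\d=0$ and $\tau_*=\Delta\d+W_*\d$, where $W_*$ is the weak limit of $W_\eps$. It follows that $W_*=|\nabla\d|^2$ and $\tau_*=\tau_0$, which is the director equation.

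\emph{The temperature.} The minimum principle gives $\theta_\eps\ge\operatorname{ess\,inf}\theta_0$ for small $\eps$. By \eqref{energy} and \eqref{heat},
\begin{equation}\label{total}
\int_\Omega\Big(\frac{|\u_\eps|^2}2+e_\eps+\theta_\eps\Big)(t)=\frac{E_0}2+\int_\Omega\theta_0+o(1)
\end{equation}
uniformly in $t$. As in \cite{BG,DLW}, test \eqref{heat} with $(1+\theta_\eps)^{\alpha-1}$, $0<\alpha<1$. This bounds $(1+\theta_\eps)^{\alpha/2}$ in $L^2_tH^1$. Interpolation with \eqref{total} then bounds $\theta_\eps$ in $L^q(Q_T)$ for $q<\frac{n+2}n$, and $\nabla\theta_\eps$ in $L^p(Q_T)$ for $p<\frac{n+2}{n+1}$.

The function $\theta_\eps/(1+\theta_\eps)$ is bounded in $L^2_tH^1$, and its time derivative is bounded in $L^2_t(H^1)'+L^1(Q_T)$. By \cite{S} it converges almost everywhere. Hence $\theta_\eps$ and its translate $\vartheta_\eps$ converge to a function $\theta$, a.e. and in $L^q$ for $q<\frac{n+2}n$. So $\mu(\vartheta_\eps)$ and $A(\vartheta_\eps,\d_\eps)$ converge boundedly a.e. The momentum equation now follows from \eqref{GL}. Every term in \eqref{total} converges for a.e. $t$, which gives iv).

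For iii), test \eqref{heat} with $H'(\theta_\eps)\psi_2$, noting that $0\le H'\le H'(0)$. The left side of the resulting identity converges. For the term $H(\theta_\eps)\u_\eps$ we use the boundedness of $H$ if $n\ge4$. If $n=3$, we use $\theta_\eps\to\theta$ in $L^{3/2}$ and $\u_\eps\to\u$ in $L^3$. On the right side we may replace $\tilde D_\eps$ by $D_\eps$, with an error $O(\eps)$, and discard $\eps^2|\nabla\u_\eps|^n\ge0$. The remaining integrand is a nonnegative quadratic form in the weakly convergent quantities $\nabla\u_\eps,\tau_\eps,\nabla\theta_\eps$, with coefficients that converge a.e. Its integral is lower semicontinuous, by Egorov's theorem and convexity. This proves iii).

\emph{Equatorial data.} It remains to find a global solution when $\d_0^3\equiv0$. View $\d_0$ as a map into $\Sp^1\subset\mathbb C$. The field $\d_0^1\nabla\d_0^2-\d_0^2\nabla\d_0^1\in L^2$ is curl-free, because the partial derivatives of $\d_0$ are parallel. Write its Helmholtz decomposition as $\xi+\nabla\sigma_0$. The field $\xi$ is curl-free, divergence-free and tangent to $\partial\Omega$, hence smooth on $\overline\Omega$. The map $g=\d_0e^{-i\sigma_0}$ satisfies $\nabla g=i\xi g$.

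We seek $\d=ge^{i\sigma}$, and replace the director equation in \eqref{GL} by
\[
\partial_t\sigma+\u\cdot(\xi+\nabla\sigma)=\Delta\sigma,\qquad \partial_\nu\sigma=0,\qquad\sigma(0)=\sigma_0 .
\]
Then $\partial_t\d+\u\cdot\nabla\d=\tau_0=i\d\,\Delta\sigma$ and $\nabla\d\odot\nabla\d=(\xi+\nabla\sigma)\otimes(\xi+\nabla\sigma)$. Identities \eqref{ed} and \eqref{energy} hold with $F=0$ and $\tau=\tau_0$. They bound $\nabla\sigma$ in $L^\infty_tL^2\cap L^2_tH^1$ and $\partial_t\sigma$ in $L^2_tL^1$, uniformly in the Galerkin index and in $\eps$. Thus the proof of Proposition \ref{approx} applies with $\xi+\nabla\sigma$ in place of $\nabla\d$, and $\sigma_\eps$ converges strongly in $L^2_tH^1$. The rest of the passage to the limit is unchanged.
\end{proof}

\end{document}
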